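\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\kbar}{\overline{k}}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Visualizing Sha[3] in genus 2 jacobians by collinear points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruin and Dahmen showed that every $3$-torsion element of the
Shafarevich-Tate group of an elliptic curve $E$ over a number field is visible
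in the jacobian of a genus $2$ curve. Their argument relies on theta groups,
the invariant theory of ternary cubics and the gluing of elliptic curves. We
give a short proof that needs none of these. The differences of three collinear
points on a plane cubic torsor are collinear on $E$. From the line through them
we read off the genus $2$ curve, the embedding of $E$ in its jacobian and a
point that trivializes the cocycle.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $0$ with algebraic closure $\kbar$ and let
$E/k$ be an elliptic curve. Following Mazur, a class $\xi$ in the Galois
cohomology group $H^1(k,E)$ is called \emph{visible} in an abelian variety
$A/k$ if there is an embedding of abelian varieties $\iota:E\to A$ over $k$ for
which
\[
\iota_*:H^1(k,E)\to H^1(k,A)
\]
sends $\xi$ to $0$. The torsor representing $\xi$ then appears in $A$ as a
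coset of $E$.

Suppose for the moment that $k$ is a number field. After the experiments of
\cite{CM}, Mazur \cite{Mazur} proved that each $\xi\in\Sha(E/k)[3]$ is visible
in an abelian surface. Bruin and Dahmen \cite[Theorem~5.1]{BD} proved that the
surface can be taken to be the jacobian of a genus $2$ curve. They represent
$\xi$ by a plane cubic and use its contravariants \cite{Fisher} to produce a
pencil of elliptic curves $E'$. They compare theta groups to obtain an
anti-isometry $E[3]\to E'[3]$ that respects the cohomology classes. Finally,
they choose $E'$ not isogenous to $E$ and apply a theorem of Frey and Kani
\cite{FK} to recognize a quotient of $E\times E'$ as a jacobian. We know of no
other proof in the literature. A different construction, due to de Jong, was
recently made explicit in \cite{BCC}, but for elements of order $3$ it gives
curves of genus $4$.

In this paper we also start from a plane cubic, but then write the genus $2$
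curve down directly. For a suitable equation $y^2=x^3+ax^2+bx+c$ of $E$, it is
\begin{equation}\label{eq:kuhn}
C:\ w^2=(x^3+ax^2+bx+c)\bigl(4cx^3+(bx+c)^2\bigr).
\end{equation}
The verification uses Vieta's formulas, Riemann-Roch on $C$ and the fact that a
morphism of abelian varieties is a homomorphism up to translation. No second
elliptic curve, pairing or polarization enters.

The family \eqref{eq:kuhn} is not new. It is Kuhn's normal form
\cite[\S6]{Kuhn} for genus $2$ curves with a degree $3$ map to an elliptic
curve (see also \cite[\S3.1]{Dj}), and such families go back to Goursat
\cite{Goursat}. Splitting $\xi$ with the points of a line section is also a
familiar device, which underlies visibility by restriction of scalars
\cite{AS}. Our contribution is the rule that selects $a,b,c$ from the torsor,
together with the transfer of the line section to $C$. We prove all that we
need about \eqref{eq:kuhn}, and we use no result from \cite{BD}.

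\section{Torsors and line sections}

We recall some standard facts from \cite[\S X.3]{Silverman}. If $X$ is a torsor
under $E$, then two points $p,q\in X(\kbar)$ have a difference
$p-q\in E(\kbar)$, and this identifies $\Pic^0(X_{\kbar})$ with $E(\kbar)$. For
any $p\in X(\kbar)$, the class of $X$ in $H^1(k,E)$ is that of the cocycle
$\sigma\mapsto\sigma(p)-p$. The following classical lemma is our only
arithmetic input.

\begin{lemma}[Cassels \cite{Cassels}]\label{lem:cubic}
If $k$ is a number field and $\xi\in\Sha(E/k)[3]$, then the torsor $X$
representing $\xi$ is isomorphic over $k$ to a smooth cubic in $\PP^2$.
\end{lemma}

\begin{proof}
The divisor classes of degree $3$ on $X$ form a torsor with class $3\xi=0$, so
one of them is Galois invariant. It embeds $X$ as a cubic in a Severi-Brauer
surface. Like $X$, this surface has a point over every completion of $k$. By
the Albert-Brauer-Hasse-Noether theorem it is $\PP^2$.
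\end{proof}

From now on, indices are read modulo $3$. Given $p_1,p_2,p_3\in X(\kbar)$, put
\begin{equation}\label{eq:diff}
P_1=p_2-p_3,\qquad P_2=p_3-p_1,\qquad P_3=p_1-p_2.
\end{equation}
These points sum to the identity $O$, so they are cut out by a line on any
Weierstrass model of $E$. If $\sigma\in\Gal(\kbar/k)$ permutes the $p_i$, say
$\sigma(p_i)=p_{\pi(i)}$ for a permutation $\pi$ of sign $\varepsilon$, then
\begin{equation}\label{eq:sign}
\sigma(P_i)=\varepsilon P_{\pi(i)}.
\end{equation}

\begin{lemma}\label{lem:line}
Let $X\subset\PP^2$ be a smooth cubic over $k$ that is a torsor under $E$.
There are a $k$-rational line meeting $X$ in distinct points $p_1,p_2,p_3$ and
an equation
\begin{equation}\label{eq:E}
E:\ y^2=f(x)=x^3+ax^2+bx+c,\qquad a,b,c\in k,\quad c\,(b^3-27c^2)\neq0,
\end{equation}
such that $P_1,P_2,P_3$ are distinct points on a line $y=\lambda x$ with
$\lambda\in\kbar$.
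\end{lemma}

\begin{proof}
Start from any equation $y^2=F(x)$ of $E$ with $F\in k[x]$ a monic cubic. The
polynomial $h=F\cdot\bigl((F')^3-27F^2\bigr)$ is nonzero, because its second
factor does not vanish at the roots of $F$. Call a line \emph{good} if it meets
$E$ in three distinct points and has the form $y=\lambda(x-t)$ with
$\lambda\,h(t)\neq0$. The good lines form a dense open set of lines.

Let $S\subset X^3$ consist of the triples for which the divisor $p_1+p_2+p_3$
is a line section. Then $S\simeq X\times X$ is an irreducible surface. Sending
a triple to the line $L$ that cuts out the points \eqref{eq:diff} defines a
morphism on $S$, and every line occurs as $L$. Indeed, if $P_1,P_2,P_3$ sum to
$O$, then $(p,\,p-P_3,\,p+P_2)$ has these differences for every
$p\in X(\kbar)$. Translating $p$ by $T\in E(\kbar)$ changes the divisor class
of this triple by $3T$, so for some $p$ the triple lies in $S$.

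Hence the triples for which $L$ is not good form a closed subset of $S$ of
dimension at most $1$. The corresponding line sections of $X$ therefore lie on
a curve in the dual plane. As $k$ is infinite, we can choose a $k$-rational
line section $p_1+p_2+p_3$ for which $L:y=\lambda(x-t)$ is good. The $P_i$ are
then distinct and different from $O$, so the $p_i$ are distinct as well.

By \eqref{eq:sign}, each $\sigma\in\Gal(\kbar/k)$ takes $L$ to itself or to its
reflection in the $x$-axis. Both lines meet that axis only in $(t,0)$, so
$t\in k$. Now move $(t,0)$ to the origin by putting $f(x)=F(x+t)$. Then
$c=F(t)$ and $b=F'(t)$, so $c\,(b^3-27c^2)=h(t)\neq0$.
\end{proof}

\section{A pencil of lines and a genus $2$ curve}

In this section we fix an equation \eqref{eq:E} for $E$ and study the lines
$y=\lambda x$. The torsor plays no role. Put
\[
g(x)=4cx^3+(bx+c)^2.
\]
If $x_1,x_2,x_3$ are the roots of $f(x)-\lambda^2x^2$, then $c=-x_1x_2x_3$ and
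$b=x_1x_2+x_2x_3+x_3x_1$. In particular, the $x_i$ are nonzero. We find
$bx_1+c=x_1^2(x_2+x_3)$ and $4cx_1^3=-4x_1^4x_2x_3$. Hence, by symmetry,
\begin{equation}\label{eq:vieta}
g(x_i)=x_i^4\,(x_{i+1}-x_{i+2})^2\qquad\text{for }i=1,2,3.
\end{equation}

Taking $\lambda=0$ in \eqref{eq:vieta} shows that $g$ does not vanish at any
root of $f$. Moreover, $g$ is a cubic of discriminant $16c^4(b^3-27c^2)\neq0$.
So $fg$ is a squarefree sextic, and $w^2=f(x)g(x)$ defines a smooth projective
curve $C/k$ of genus $2$. Let $J$ be its jacobian, let $Q\mapsto\overline Q$ be
the hyperelliptic involution and let $K$ be the $k$-rational canonical divisor
above $x=\infty$. Recall that $Q+\overline Q\sim K$ for every point $Q$.

\begin{definition}
An \emph{aligned triple} is an ordered triple of distinct points
$P_i=(x_i,y_i)\in E(\kbar)$ on a line $y=\lambda x$. To it we attach the points
\begin{equation}\label{eq:Q}
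Q_i=\bigl(x_i,\ x_i^2\,y_i\,(x_{i+1}-x_{i+2})\bigr),\qquad i=1,2,3.
\end{equation}
\end{definition}

The $x_i$ are distinct and are the roots of $f(x)-\lambda^2x^2$. So
\eqref{eq:vieta} and $y_i^2=f(x_i)$ show that $Q_i\in C(\kbar)$.

\begin{prop}\label{prop:embed}
There is an embedding of abelian varieties $\iota:E\to J$ over $k$ such that
every aligned triple satisfies
\begin{equation}\label{eq:iota}
\iota(P_1)=[Q_2-Q_3],\qquad \iota(P_2)=[Q_3-Q_1],\qquad \iota(P_3)=[Q_1-Q_2].
\end{equation}
\end{prop}

\begin{proof}
Let $U\subset E$ be the set of points that belong to an aligned triple. It is
open, and it is nonempty because it contains the points of order $2$. Via
$P_1$, the aligned triples form an \'etale double cover of $U$, whose
involution exchanges $P_2$ and $P_3$. By \eqref{eq:Q}, this exchange replaces
$(Q_2,Q_3)$ with $(\overline Q_3,\overline Q_2)$, and
$[\overline Q_3-\overline Q_2]=[Q_2-Q_3]$. So $P_1\mapsto[Q_2-Q_3]$ is a
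well-defined $k$-morphism $U\to J$. Since $E$ is a smooth curve and $J$ is
projective, it extends to a morphism $\iota:E\to J$. Permuting a triple
cyclically gives the other two formulas in \eqref{eq:iota}.

Next we show that $\iota$ is a homomorphism. Put $T=\iota(O)$. By rigidity
\cite[Corollary~2.2]{Milne}, the map $\iota-T$ is a homomorphism. The points of
an aligned triple sum to $O$ and their images \eqref{eq:iota} sum to $0$, so
$3T=0$. Negating the triple replaces each $Q_i$ with $\overline Q_i$, so
$\iota(-P_1)+\iota(P_1)=0$ and hence $2T=0$. Thus $T=0$.

It remains to prove injectivity. The class $\iota(P_1)+[K]$ contains
$Q_2+\overline Q_3$. This divisor is not canonical because $x_2\neq x_3$, so by
Riemann-Roch it is the only effective divisor in its class. Therefore, for
$P_1\in U$, the point $\iota(P_1)$ determines $\{x_2,x_3\}$ and with it
$x_1=-c/(x_2x_3)$. If $\iota(R)=0$, it follows that $P+R=\pm P$ for all but
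finitely many $P\in E(\kbar)$, which forces $R=O$. In characteristic $0$, an
injective homomorphism of abelian varieties is an embedding.
\end{proof}

\begin{remark}
The function $x^2/f(x)$ takes the same value at $Q_1,Q_2,Q_3$. In Kuhn's normal
form, it is the function that gives rise to one of the two degree $3$ maps from
$C$ to an elliptic curve. Realizing the complementary elliptic curve by pairs
of points of $C$ with opposite images is a general construction, which Gallese
\cite{Gallese} develops and attributes to Zannier. Our curve of divisors
$Q_2+\overline Q_3$ may be viewed as an explicit case of it.
\end{remark}

\section{Trivializing the cocycle}

We now combine the two constructions. The Galois action introduces one sign in
\eqref{eq:sign} and another in the factor $x_{i+1}-x_{i+2}$ of \eqref{eq:Q},
and these cancel.

\begin{prop}\label{prop:visible}
Let $\xi\in H^1(k,E)$ be represented by a smooth cubic $X\subset\PP^2$ over
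$k$, and choose the equation \eqref{eq:E} as in Lemma~\ref{lem:line}. Then
$\xi$ is visible in the jacobian of the genus $2$ curve \eqref{eq:kuhn}.
\end{prop}

\begin{proof}
Let $p_1,p_2,p_3$ be the points given by Lemma~\ref{lem:line}. Their
differences \eqref{eq:diff} form an aligned triple, so
Proposition~\ref{prop:embed} gives
\begin{equation}\label{eq:key}
\iota(p_i-p_j)=[Q_i-Q_j]\qquad\text{for all }i,j.
\end{equation}
Let $\sigma\in\Gal(\kbar/k)$ act on the $p_i$ by a permutation $\pi$ of sign
$\varepsilon$. By \eqref{eq:sign} we have
\[
\sigma(x_i)=x_{\pi(i)},\qquad \sigma(y_i)=\varepsilon\,y_{\pi(i)},\qquad
\sigma(x_{i+1}-x_{i+2})=\varepsilon\,(x_{\pi(i)+1}-x_{\pi(i)+2}).
\]
Hence $\sigma(Q_i)=Q_{\pi(i)}$. In particular, $D=Q_1+Q_2+Q_3-K$ is a
$k$-rational divisor of degree $1$. Put $R=[Q_1-D]\in J(\kbar)$. By
\eqref{eq:key},
\[
\iota\bigl(\sigma(p_1)-p_1\bigr)=[\sigma(Q_1)-Q_1]=\sigma(R)-R.
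\]
The left side is a cocycle representing $\iota_*(\xi)$ and the right side is a
coboundary.
\end{proof}

\begin{theorem}[Bruin and Dahmen]
For every elliptic curve $E$ over a number field $k$ and every
$\xi\in\Sha(E/k)[3]$, there is a genus $2$ curve $C/k$ in whose jacobian $\xi$
is visible.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cubic}, the class $\xi$ is represented by a smooth plane
cubic over $k$. Apply Proposition~\ref{prop:visible}.
\end{proof}

\begin{remark}
The proof is effective. Start from a model $y^2=F(x)$, choose a sufficiently
general $k$-rational line section of $X$ and compute the point $(t,0)$ where
the line through its differences meets the $x$-axis. Then $C$ is given by
\[
w^2=F(x+t)\Bigl(4F(t)\,x^3+\bigl(F'(t)\,x+F(t)\bigr)^2\Bigr).
\]
\end{remark}

\section{Example}

Selmer's curve \cite{Selmer}
\[
X:\ 3u^3+4v^3+5z^3=0
\]
represents an element of order $3$ in $\Sha(E/\QQ)$, where
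\[
E:\ y^2=x^3-432\cdot60^2=x^3-1555200.
\]
The line $v=u-z$ meets $X$ in the points $p_i=(u_i:u_i-1:1)$, where the $u_i$
are the roots of $7u^3-12u^2+12u+1$. Rescaling the coordinates by cube roots
turns $X$ into the Fermat cubic, and the addition law on that curve gives
\[
x(P_i)=\frac{2160\,(1-u_{i+1}-u_{i+2})}{7\,(u_{i+1}-u_{i+2})^2}.
\]
These are the three distinct roots of
\[
x^3-1555200+\frac{388800}{1489}\,(x+14)^2.
\]
So the $P_i$ lie on a line $y=\lambda(x+14)$ with $\lambda^2=-388800/1489$.
Thus $t=-14$, which gives $b=588$ and $c=-1557944$, and $c\,(b^3-27c^2)\neq0$.
We conclude that Selmer's curve is visible in the jacobian of
\[
w^2=\bigl((x-14)^3-1555200\bigr)\bigl((588x-1557944)^2-6231776x^3\bigr).
\]

\begin{thebibliography}{99}

\bibitem{AS}
A.~Agashe and W.~Stein, \emph{Visibility of Shafarevich-Tate groups of abelian
varieties}, J. Number Theory \textbf{97} (2002), 171--185.

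\bibitem{BCC}
B.~S. Banwait, J.~Caro and S.~Chidambaram, \emph{On the visibility category of
the Shafarevich-Tate group}, arXiv:2601.21519.

\bibitem{BD}
N.~Bruin and S.~R. Dahmen, \emph{Visualizing elements of Sha[3] in genus 2
jacobians}, Algorithmic Number Theory (ANTS-IX), Lecture Notes in Comput. Sci.
\textbf{6197}, Springer, 2010; arXiv:1001.5302.

\bibitem{Cassels}
J.~W.~S. Cassels, \emph{Arithmetic on curves of genus 1. IV. Proof of the
Hauptvermutung}, J. Reine Angew. Math. \textbf{211} (1962), 95--112.

\bibitem{CM}
J.~E. Cremona and B.~Mazur, \emph{Visualizing elements in the Shafarevich-Tate
group}, Experiment. Math. \textbf{9} (2000), 13--28.

\bibitem{Dj}
M.~Djukanovi\'c, \emph{Families of $(3,3)$-split Jacobians}, arXiv:1811.10075.

\bibitem{Fisher}
T.~Fisher, \emph{The Hessian of a genus one curve}, Proc. Lond. Math. Soc. (3)
\textbf{104} (2012), 613--648.

\bibitem{FK}
G.~Frey and E.~Kani, \emph{Curves of genus 2 covering elliptic curves and an
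arithmetical application}, Arithmetic algebraic geometry (Texel, 1989), Progr.
Math. \textbf{89}, Birkh\"auser, 1991, 153--176.

\bibitem{Gallese}
A.~Gallese, \emph{How to split two-dimensional Jacobians: a geometric
construction}, arXiv:2412.07414.

\bibitem{Goursat}
\'E.~Goursat, \emph{Sur la r\'eduction des int\'egrales hyperelliptiques},
Bull. Soc. Math. France \textbf{13} (1885), 143--162.

\bibitem{Kuhn}
R.~M. Kuhn, \emph{Curves of genus 2 with split Jacobian}, Trans. Amer. Math.
Soc. \textbf{307} (1988), 41--49.

\bibitem{Mazur}
B.~Mazur, \emph{Visualizing elements of order three in the Shafarevich-Tate
group}, Asian J. Math. \textbf{3} (1999), 221--232.

\bibitem{Milne}
J.~S. Milne, \emph{Abelian varieties}, Arithmetic geometry (G.~Cornell and
J.~H. Silverman, eds.), Springer, 1986, 103--150.

\bibitem{Selmer}
E.~S. Selmer, \emph{The Diophantine equation $ax^3+by^3+cz^3=0$}, Acta Math.
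\textbf{85} (1951), 203--362.

\bibitem{Silverman}
J.~H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Grad. Texts
in Math. \textbf{106}, Springer, 2009.

\end{thebibliography}

\end{document}
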